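\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\FL}{\mathcal{F}L}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\g}{\gamma}
\newcommand{\s}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\dx}{\partial_x}
\newcommand{\dt}{\partial_t}
\newcommand{\vp}{\varphi(\partial_x)}
\newcommand{\ft}{\widehat}
\newcommand{\les}{\lesssim}
\newcommand{\jb}[1]{\langle #1\rangle}
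\newcommand{\ulo}{u_{\mathrm{lo}}}
\newcommand{\uhi}{u_{\mathrm{hi}}}

\begin{document}

\title[A short proof of almost sure global well-posedness for BBM]
{A short proof of almost sure global well-posedness for the
Benjamin-Bona-Mahony equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Forlano's theorem (2026) that the
periodic Benjamin-Bona-Mahony equation with Gaussian data in $H^s(\T)$,
$s>-\frac14$, almost surely has a unique global solution of polynomial growth.
We solve for the nonlinear remainder as an ODE in the Wiener algebra and
estimate it using the resolvent $(N+\dx)^{-1}$, which acts on squares by an
exact formula. This formula replaces the commutator estimates of the
$I$-method, and the global bound follows from one deterministic Riccati
inequality. The proof also gives a smoother remainder and an explicit growth
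rate.
\end{abstract}

\maketitle

\section{Introduction}

The Benjamin-Bona-Mahony equation (BBM) on $\T=\R/(2\pi\Z)$,
\begin{equation}\label{BBM0}
\dt u-\partial_{xxt}u+\dx u+\tfrac12\dx(u^2)=0,
\qquad u:\T\times\R\to\R,
\end{equation}
describes long water waves of small amplitude \cite{Peregrine,BBM}. Following
\cite{F26}, we take $u+1$ as the unknown, which eliminates the term $\dx u$,
and call it $u$ again. With $\vp=(1-\dx^2)^{-1}\dx$, the Cauchy problem reads
\begin{equation}\label{BBM}
u(t)=u_0-\frac12\int_0^t\vp\big(u(t')^2\big)\,dt'.
\end{equation}

The deterministic theory stops at $L^2$: the equation is globally well-posed
there \cite{Chen,BT,Roum} and ill-posed in every negative Sobolev space
\cite{Panthee,F20}. To go further, one considers the random data
\begin{equation}\label{data}
u_0=u_0^\omega=\sum_{n\in\Z}\frac{g_n(\omega)}{\jb n^{\al}}e^{inx},
\qquad \jb n=(1+n^2)^{\frac12}.
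\end{equation}
Here $(g_n)_{n\ge0}$ are independent standard Gaussians with $\E|g_n|^2=1$,
real for $n=0$ and complex for $n\geq 1$, and $g_{-n}=\overline{g_n}$. Almost
surely, $u_0\in H^s(\T)$ exactly when $s<\al-\frac12$. Forlano \cite{F20} proved
almost sure local well-posedness for $\al>\frac14$, and global well-posedness
for $\al=\frac12$. He recently obtained global well-posedness, with polynomial
growth, in the whole range $\al>\frac14$ \cite{F26}. For $\al\le\frac14$ the
variance of $\vp(u_0^2)$ is infinite; see \cite{F20,LLOT,OT} for that regime.

Our purpose is to give a simpler proof of the theorem in \cite{F26}. Solutions
are understood as they are there, through the first-order expansion of
\cite{McKean,Bourgain,DPD}. That is, $u=u_0+v$ solves \eqref{BBM} if
\begin{equation}\label{veq}
v(t)=tf-\frac12\int_0^t\vp\big(v^2+2u_0v\big)(t')\,dt'
\end{equation}
with $f=-\frac12\NN(u_0)$, where $\NN(u_0)=\vp(u_0^2)$ is the limit of its
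mollified versions (Proposition~\ref{PROP:prob}). Set
\[
s_\al=\min\big(2\al,\al+\tfrac12\big).
\]

\begin{theorem}\label{THM:main}
Let $\al>\frac14$ and let $u_0$ be given by \eqref{data}. There is
$a=a(\al)>0$ such that the following hold almost surely.
\begin{enumerate}
\item[(i)] Equation \eqref{BBM} has a solution $u$ which belongs to
$u_0+C(\R;H^s(\T))$ for every $s<s_\al$.
\item[(ii)] For any $\s>\max(\frac12-\al,0)$ and any interval $J\ni0$, every
solution in $u_0+C(J;H^\s(\T))$ coincides with $u$ on $J$.
\item[(iii)] For every $\eps>0$, we have $u\in C(\R;H^{\al-\frac12-\eps}(\T))$
and
\[
\|u(t)\|_{H^{\al-\frac12-\eps}}\le C(\omega,\eps)(1+|t|)^a,\qquad t\in\R.
\]
\end{enumerate}
If $\al\le\frac12$, any $a>\frac{4(1-\al)}{4\al-1}$ is admissible.
\end{theorem}

In \cite[Theorem~1.1]{F26}, existence and uniqueness are stated for $u-u_0$ in
$C(\R;H^{\min(3\al-\frac12,2\al)-\eps})$ with $\eps$ small, and the proof is
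written for $\frac14<\al\le\frac12$. In that range Theorem~\ref{THM:main}
contains the statement, since $\frac12-\al<3\al-\frac12\le2\al=s_\al$, and it
improves the regularity when $\al<\frac12$. For $\al>\frac12$, where the data
are in $L^2$, the exponent in \cite{F26} has to be replaced by
$\al+\frac12-\eps$: Remark~\ref{RMK:sharp} shows that (i) is then optimal.

Let us recall how the proof in \cite{F26} goes. It joins the low-high
decomposition of Bona and Tzvetkov \cite{BT} to the $I$-method \cite{CKSTT},
which had been adapted to random problems in \cite{GKOT,Tolomeo,F20}. The
solution is written as $\PP_{>M}u_0+v_M+w_M$, and each of $v_M$ and $w_M$ has
its own equation and local theory. The bound on $v_M$ rests on probabilistic
estimates that are uniform in $M$. The bound on $w_M$ rests on a commutator
estimate and a product estimate for the operator $I_N$, both proved by
separating frequency interactions. Finally, $M$, $N$ and two Sobolev exponents
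are balanced against each other.

We keep a central idea of \cite{F26}: the low frequencies of the data should be
included in a smoothed energy, with the cutoff $M$ far above the smoothing
scale $N$. Two choices let us dispense with the other ingredients.

The first is to smooth with the resolvent $R=(N+\dx)^{-1}$. If $U=Rw$, then
squaring $w=NU+\dx U$ gives
\begin{equation}\label{identity}
R(w^2)=NU^2+R\big((\dx U)^2\big).
\end{equation}
The first term does not contribute to the time derivative of $\|U\|_{H^1}^2$,
because $\int U^2\dx U=0$. The second has $L^2$ norm
$O(N^{-1/2}\|U\|_{H^1}^2)$ by Plancherel's theorem. Thus $NR$ serves as an
$I$-operator whose commutator is known in closed form. It is the average
against a one-sided exponential kernel, and the fact that such an average is
inverted by a first-order operator is a familiar tool for nonlocal
conservation laws \cite{BS}. Formulas of the type \eqref{identity} are also
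classical in turbulence theory \cite{Germano,CET}, and we claim no novelty for
the identity itself.

The second choice is to measure $v$ in the Wiener algebra $\A$, and $u_0$ by
the size of its Fourier coefficients. The products in \eqref{veq} are then
handled by Young's inequality, and \eqref{veq} is an ODE in $\A$, so no
regularisation is needed to differentiate the energy.

We take $M=N^2$ and show that a quantity $Y$, which is essentially
\[
\|R(\PP_{\le N^2}u_0+v)\|_{H^1}+N^{-1}\|\PP_{>N^2}v\|_{\A},
\]
satisfies
\[
\|v\|_\A\les NY,\qquad |Y'|\les N^{-\frac12}Y^2,\qquad Y(0)\les N^{1-2\be}
\]
whenever $|\ft{u_0}(n)|\les\jb n^{-\be}$ with $\frac14<\be<\frac12$. This
controls $v$ for a time of order $N^{2\be-\frac12}$, which tends to infinity
with $N$ because $\be>\frac14$.

\begin{remark}
The proof of Theorem~\ref{THM:main} uses only the two almost sure properties
\eqref{asprops} below. They persist when $(u_0,\NN(u_0))$ is replaced by
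$(u_0+1,\NN(u_0)+2\vp u_0)$. Hence the theorem also holds for the original
equation \eqref{BBM0} with the data \eqref{data}, and for any non-Gaussian data
satisfying \eqref{asprops}.
\end{remark}

\section{Deterministic and probabilistic tools}

\subsection{Deterministic tools}

All functions and distributions on $\T$ are real-valued, and $\T$ carries the
normalised Lebesgue measure. We write $\PP_{\le M}$ and $\PP_{>M}$ for the
Fourier projections onto $|n|\le M$ and $|n|>M$, and we set
\[
\|g\|_{H^s}=\|\jb n^s\ft g\|_{\ell^2},\qquad
\|g\|_{\FL^p}=\|\ft g\|_{\ell^p},\qquad \A=\FL^1 .
\]
Products are given by convolution of Fourier coefficients. This is the
continuous extension of the usual product, and by Young's inequality
\begin{equation}\label{young}
\|gh\|_{\FL^p}\le\|g\|_{\FL^p}\|h\|_\A,\qquad
\|gh\|_{\FL^\infty}\le\|g\|_{\FL^p}\|h\|_{\FL^{p'}}
\end{equation}
for $1\le p\le\infty$ and $\frac1p+\frac1{p'}=1$. The symbol $in\jb n^{-2}$ of
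$\vp$ is bounded by $\jb n^{-1}$ and vanishes at $n=0$. H\"older's inequality
therefore gives
\begin{gather}
\|g\|_\A\les\|g\|_{H^s}\quad(s>\tfrac12),\qquad
\|\PP_{\le M}g\|_\A\les M^{\frac12}\|g\|_{L^2}\quad(M\ge1),\label{CS}\\
H^\s\subset\FL^{q'}\subset\FL^q\subset H^{-\s}
\qquad(2\le q<\infty,\ \s>\tfrac12-\tfrac1q),\label{embed}\\
\|\PP_{>M}\vp g\|_\A\les\jb M^{-\frac1p}\|g\|_{\FL^p}
\qquad(1\le p<\infty,\ M\ge0).\label{tail}
\end{gather}

\begin{lemma}\label{LEM:R}
Let $N\ge1$ and $R=(N+\dx)^{-1}$. Then, uniformly in $N$,
\begin{equation}\label{Rbounds}
\|Rg\|_{H^1}\le\|g\|_{L^2},\qquad
\|Rg\|_{H^1}\le N^{-\frac12}\|g\|_{H^{\frac12}},\qquad
\|Rg\|_{L^2}\les N^{-\frac12}\|g\|_{\FL^\infty}.
\end{equation}
Moreover, \eqref{identity} holds for every $w\in L^2$, with $U=Rw$.
\end{lemma}

\begin{proof}
The symbol of $R$ is $(N+in)^{-1}$. The first two bounds follow from
$|N+in|\ge\max(N,\jb n)$, and the third from
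$\sum_n(N^2+n^2)^{-1}\le N^{-2}+\pi N^{-1}$. Since $U\in H^1$,
\[
w^2=N^2U^2+2NU\dx U+(\dx U)^2=N(N+\dx)(U^2)+(\dx U)^2 .
\]
Applying $R$ gives \eqref{identity}.
\end{proof}

\subsection{Probabilistic tools}

The following facts are known (compare \cite{F20}). We include the proof, which
needs only the second moment of $\NN(u_0)$.

\begin{proposition}\label{PROP:prob}
Let $\al>\frac14$. Let $\rho_j$ be smooth kernels whose Fourier coefficients
are uniformly bounded and tend to $1$ pointwise. Then $\vp((\rho_j*u_0)^2)$
converges in $L^2(\Omega;H^s)$, for every $s<s_\al$, to a limit $\NN(u_0)$ that
does not depend on the kernels. Almost surely,
\begin{equation}\label{asprops}
\sup_n\,\jb n^\be|\ft{u_0}(n)|<\infty\ \text{ for all }\be<\al,
\qquad \NN(u_0)\in H^s\ \text{ for all }s<s_\al.
\end{equation}
\end{proposition}

\begin{proof}
For every integer $p\geq 1$, the sum $\sum_n\jb n^{-2}|g_n|^p$ has finite
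expectation. So $|g_n|\le C(\omega,p)\jb n^{2/p}$ almost surely, which is the
first half of \eqref{asprops}.

For $n\ne0$, Wick's formula gives
$\E[g_kg_{n-k}\overline{g_lg_{n-l}}]=\mathbf 1_{l=k}+\mathbf 1_{l=n-k}$, and
hence
\begin{equation}\label{wick}
\E\Big|\sum_kb_k\,g_kg_{n-k}\Big|^2\le2\sum_k|b_k|^2,\qquad b\in\ell^2(\Z).
\end{equation}
Put $c_{n,k}=\jb k^{-\al}\jb{n-k}^{-\al}$. To estimate $\sum_kc_{n,k}^2$, we may
assume by symmetry that $|n-k|\ge|k|$, and then also $|n-k|\ge|n|/2$. As
$4\al>1$,
\[
\sum_kc_{n,k}^2\les\jb n^{-2\al}\sum_{|k|\le|n|}\jb k^{-2\al}
+\sum_{|k|>|n|}\jb k^{-4\al}\les\jb n^{1-2s_\al}\log(2+|n|).
\]
Thus $\sum_{n,k}\jb n^{2s-2}c_{n,k}^2<\infty$ for $s<s_\al$. By \eqref{wick},
\[
\NN(u_0):=\sum_{n\ne0}\frac{in}{\jb n^2}e^{inx}\sum_kc_{n,k}\,g_kg_{n-k}
\]
belongs to $L^2(\Omega;H^s)$, which gives the second half of \eqref{asprops}.
Finally, by \eqref{wick} and dominated convergence,
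\[
\E\big\|\vp((\rho_j*u_0)^2)-\NN(u_0)\big\|_{H^s}^2
\le2\sum_{n,k}\jb n^{2s-2}c_{n,k}^2
\big|\ft{\rho_j}(k)\ft{\rho_j}(n-k)-1\big|^2\longrightarrow0.\qedhere
\]
\end{proof}

\section{Local theory}

From here until the proof of Theorem~\ref{THM:main}, $u_0$ and $f$ are
deterministic, and no relation between them is assumed.

\begin{proposition}\label{PROP:local}
Let $2\le q<\infty$, $u_0\in\FL^q$ and $f\in\A$.
\begin{enumerate}
\item[(i)] Equation \eqref{veq} has a solution $v\in C^1(J_*;\A)$ on a maximal
open interval $J_*\ni0$, and $\|v(t)\|_\A$ is unbounded near any finite
endpoint of $J_*$.
\item[(ii)] On any interval $J\ni0$, equation \eqref{veq} has at most one
solution in $C(J;\FL^{q'})$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{young} and \eqref{tail} with $M=0$, the bilinear map
$(g,h)\mapsto\vp(gh)$ is bounded from $\FL^q\times\A$ to $\A$. Since
$\A\subset\FL^q$, the vector field $v\mapsto f-\frac12\vp((v+2u_0)v)$ is
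Lipschitz on bounded subsets of $\A$. So (i) is the Picard--Lindel\"of theorem.

For (ii), note that $\vp$ maps $\FL^\infty$ to $\FL^{q'}$ because $q'>1$. By
\eqref{young}, two solutions satisfy
\[
\|(v_1-v_2)(t)\|_{\FL^{q'}}\les
\bigg|\int_0^t\|v_1+v_2+2u_0\|_{\FL^q}\|v_1-v_2\|_{\FL^{q'}}\,dt'\bigg|.
\]
The first factor in the integral is locally bounded, as
$\FL^{q'}\subset\FL^q$. Gronwall's inequality gives $v_1=v_2$.
\end{proof}

\section{Global theory on \texorpdfstring{$\T$}{T}}

The main step is the following deterministic bound.

\begin{proposition}\label{PROP:global}
Let $\frac14<\be<\frac12$ and $L\geq 1$, and suppose that
\[
|\ft{u_0}(n)|\le L\jb n^{-\be}\quad(n\in\Z),\qquad
\|f\|_\A+\|f\|_{H^{\frac12}}\le L.
\]
Then \eqref{veq} has a solution $v\in C^1(\R;\A)$, and
\begin{equation}\label{growth}
\|v(t)\|_\A\le C(\be,L)(1+|t|)^{\frac{4(1-\be)}{4\be-1}}.
\end{equation}
\end{proposition}

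\begin{proof}
Constants in this proof depend only on $\be$ and $L$. We have
$\|u_0\|_{\FL^4}\les1$, so Proposition~\ref{PROP:local} provides a maximal
solution $v\in C^1(J_*;\A)$. It suffices to prove \eqref{growth} on $J_*$, since
this forces $J_*=\R$.

Put $\g=1-2\be\in(0,\frac12)$ and let $N\ge1$ be a real number. The two pieces
$\ulo=\PP_{\le N^2}u_0$ and $\uhi=\PP_{>N^2}u_0$ of the data satisfy
\begin{equation}\label{split}
\|\ulo\|_{L^2}\les N^\g,\qquad\|\uhi\|_{\FL^\infty}\les N^{\g-1}.
\end{equation}
Let $w=\ulo+v$ and $U=Rw$, so that $U\in C^1(J_*;H^1)$, and define
\[
\EE=\big(N^{2\g}+\|U\|_{H^1}^2\big)^{\frac12},\qquad
Y=\EE+N^{-1}\|\PP_{>N^2}v\|_\A.
\]
Then $Y\ge N^\g\ge1$. Since $v(0)=0$, \eqref{Rbounds} and \eqref{split} give
$Y(0)\les N^\g$.

\smallskip\noindent
\emph{Step 1: $Y$ controls $v$.} From $v=NU+\dx U-\ulo$ and \eqref{CS}, we get
\[
\|\PP_{\le N^2}v\|_\A\les N\|U\|_{H^1}+N\|\dx U-\ulo\|_{L^2}\les N\EE.
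\]
Therefore
\begin{equation}\label{control}
\|v\|_\A\les NY.
\end{equation}

\smallskip\noindent
\emph{Step 2: the energy.} We have $v^2+2u_0v=w^2+G$ with
$G=2\uhi v-\ulo^2$. By \eqref{young}, \eqref{split} and \eqref{control},
\begin{equation}\label{Gbound}
\|(\dx U)^2+G\|_{\FL^\infty}
\le\|\dx U\|_{L^2}^2+2\|\uhi\|_{\FL^\infty}\|v\|_\A+\|\ulo\|_{L^2}^2\les Y^2.
\end{equation}
Applying $R$ to the equation and using \eqref{identity}, we find
\[
\dt U=Rf-\tfrac12\vp\Big[NU^2+R\big((\dx U)^2+G\big)\Big].
\]
Now $\jb{U,\vp h}_{H^1}=-\int_\T h\,\dx U$ for $h\in L^2$, and
$\int_\T U^2\dx U=0$. Hence
\[
\EE\EE'=\jb{U,\dt U}_{H^1}
=\jb{U,Rf}_{H^1}+\frac12\int_\T R\big((\dx U)^2+G\big)\,\dx U .
\]
Since $\|U\|_{H^1}\le\EE$, the Cauchy--Schwarz inequality, \eqref{Rbounds} and
\eqref{Gbound} give
\begin{equation}\label{energy}
|\EE'|\les N^{-\frac12}\Big(\|f\|_{H^{\frac12}}
+\|(\dx U)^2+G\|_{\FL^\infty}\Big)\les N^{-\frac12}Y^2.
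\end{equation}

\smallskip\noindent
\emph{Step 3: the high frequencies.} We use \eqref{tail} with $M=N^2$, taking
$p=1$ for $v^2$ and $p=4$ for $u_0v$. Together with \eqref{young},
\eqref{control} and $Y\ge1$, this gives
\begin{equation}\label{high}
\|\dt\PP_{>N^2}v\|_\A
\les\|f\|_\A+N^{-2}\|v\|_\A^2+N^{-\frac12}\|u_0\|_{\FL^4}\|v\|_\A
\les N^{\frac12}Y^2.
\end{equation}

\smallskip\noindent
\emph{Step 4: conclusion.} The function $Y$ is locally Lipschitz on $J_*$. By
\eqref{energy} and \eqref{high}, there is $C_0$, independent of $N$, such that
$|Y'|\le C_0N^{-\frac12}Y^2$ almost everywhere and $Y(0)\le C_0N^\g$.
Integrating $(1/Y)'$, we obtain
\[
\frac1{Y(t)}\ge\frac1{C_0N^\g}-\frac{C_0|t|}{N^{1/2}},\qquad t\in J_*.
\]
Fix $t\in J_*$. As $\g<\frac12$ and $v$ does not depend on $N$, we may choose
$N\ge1$ with $N^{\frac12-\g}=1+2C_0^2|t|$. Then $Y(t)\le2C_0N^\g$, and
\eqref{control} yields
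\[
\|v(t)\|_\A\les N^{1+\g}\les(1+|t|)^{\frac{1+\g}{1/2-\g}}
=(1+|t|)^{\frac{4(1-\be)}{4\be-1}}.\qedhere
\]
\end{proof}

It remains to read off the statements in Sobolev spaces.

\begin{proof}[Proof of Theorem~\ref{THM:main}]
Fix $\omega$ such that \eqref{asprops} holds. Then $u_0\in H^r$ for
$r<\al-\frac12$, and $u_0\in\FL^q$ whenever $q\geq 2$ and $\frac1q<\al$. Let
$f=-\frac12\NN(u_0)$, which lies in $\A\cap H^{\frac12}$ because
$s_\al>\frac12$. Fix $\be$ with $\frac14<\be<\min(\al,\frac12)$.
Proposition~\ref{PROP:global} gives a global solution $u=u_0+v$ satisfying
\eqref{growth}.

\smallskip\noindent
\emph{Uniqueness.} Given $\s>\max(\frac12-\al,0)$, we can choose $q$ with
\begin{equation}\label{q}
2<q<\infty,\qquad\tfrac12-\s<\tfrac1q<\al.
\end{equation}
Then $u_0\in\FL^q$, and both $\A$ and $H^\s$ embed in $\FL^{q'}$. So (ii)
follows from Proposition~\ref{PROP:local}(ii).

\smallskip\noindent
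\emph{Regularity and growth.} Call a function of $t\in\R$ \emph{tempered in
$X$} if it is continuous with values in $X$ and its norm grows at most
polynomially. By \eqref{veq}, for every $s<s_\al$,
\begin{equation}\label{gain}
(v+2u_0)v\text{ is tempered in }H^{s-1}
\quad\Longrightarrow\quad v\text{ is tempered in }H^s.
\end{equation}

Suppose that $\al\le\frac12$ and $s<2\al$. Then $\s=1-s>\frac12-\al$, and we
take $q$ as in \eqref{q}. By \eqref{young}, \eqref{growth} and \eqref{embed},
the product $(v+2u_0)v$ is tempered in $\FL^q\subset H^{s-1}$. So \eqref{gain}
proves (i). Since $\A\subset H^{\al-\frac12-\eps}$, the bound \eqref{growth}
proves (iii), and taking $\be$ close to $\al$ gives the stated range of $a$.

Suppose that $\al>\frac12$. It is enough to treat $1<s<\al+\frac12$, for which
$u_0\in H^{s-1}\subset L^2$. By \eqref{young} with $p=2$ and \eqref{gain}, $v$
is tempered in $H^1$. Assume that $v$ is tempered in $H^k$ for an integer
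$1\le k<s$. Multiplication by $v$ has norm $O(\|v\|_{H^k})$ on $L^2$ and on
$H^k$, hence by interpolation on $H^{\min(k,s-1)}$. By \eqref{gain}, $v$ is then
tempered in $H^{\min(k+1,s)}$. We reach $H^s$ after a number of steps bounded
in terms of $\al$, so the degree of growth is also bounded in terms of $\al$.
This proves (i) and (iii).
\end{proof}

We close with two complements, neither of which is used above.

\begin{remark}[Approximation by smooth solutions]
The vector field in Proposition~\ref{PROP:local} is Lipschitz on bounded sets
jointly in $(v,u_0,f)\in\A\times\FL^4\times\A$. Also $\rho_j*u_0\to u_0$ almost
surely in $\FL^4$, and $\vp((\rho_j*u_0)^2)\to\NN(u_0)$ in probability in $\A$
by Proposition~\ref{PROP:prob}. Let $u_j$ be the smooth solution with data
$\rho_j*u_0$. Continuous dependence for ODEs shows that
$u_j-\rho_j*u_0\to u-u_0$ in probability in $C([-T,T];\A)$, for every $T>0$.
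\end{remark}

\begin{remark}[Optimality of $s_\al$ for $\al>\frac12$]\label{RMK:sharp}
Let $r=\al-\frac12>0$. We claim that, almost surely,
$v\notin C([0,1];H^{r+1})$. For $h\in L^2$, set
\[
[h]=\limsup_{K\to\infty}K^r\|\PP_{>K}h\|_{L^2}\in[0,\infty].
\]
This quantity is homogeneous and subadditive, and it vanishes on $H^r$. The
strong law of large numbers and summation by parts give $[u_0]=r^{-1/2}$ almost
surely. From
\[
\|\PP_{>K}(u_0h)\|_{L^2}\le\|\PP_{>K/2}u_0\|_{L^2}\|h\|_\A
+\|u_0\|_{L^2}\|\PP_{>K/2}h\|_\A
\]
we then get $[u_0h]\les\|h\|_{H^{r+1}}$.

Suppose that $v\in C([0,1];H^{r+1})$, and let $h_t=t^{-1}\int_0^tv\,dt'$. Then
$h_t\to0$ in $H^{r+1}$ as $t\to0$. Since $H^{r+1}$ is an algebra, \eqref{veq}
gives $\vp(u_0^2+2u_0h_t)\in H^{r+1}$, that is, $u_0^2+2u_0h_t\in H^r$. Hence
$[u_0^2]\le2[u_0h_t]\to0$, so $[u_0^2]=0$. On the other hand,
$[(u_0+c)^2-u_0^2]=2|c|[u_0]>0$ for every constant $c\ne0$. So, given
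$(g_n)_{n\ne0}$, at most one value of $g_0$ makes $[u_0^2]$ vanish. By Fubini's
theorem, this event has probability zero.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BBM} T.~B.~Benjamin, J.~L.~Bona, J.~J.~Mahony,
\emph{Model equations for long waves in nonlinear dispersive systems},
Philos. Trans. Roy. Soc. London Ser. A 272 (1972), 47--78.

\bibitem{BT} J.~L.~Bona, N.~Tzvetkov,
\emph{Sharp well-posedness results for the BBM equation},
Discrete Contin. Dyn. Syst. 23 (2009), 1241--1252.

\bibitem{Bourgain} J.~Bourgain,
\emph{Invariant measures for the 2D-defocusing nonlinear Schr\"odinger
equation}, Comm. Math. Phys. 176 (1996), 421--445.

\bibitem{BS} A.~Bressan, W.~Shen,
\emph{On traffic flow with nonlocal flux: a relaxation representation},
Arch. Ration. Mech. Anal. 237 (2020), 1213--1236.

\bibitem{Chen} H.~Chen,
\emph{Periodic initial-value problem for BBM-equation},
Comput. Math. Appl. 48 (2004), 1305--1318.

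\bibitem{CKSTT} J.~Colliander, M.~Keel, G.~Staffilani, H.~Takaoka, T.~Tao,
\emph{Almost conservation laws and global rough solutions to a nonlinear
Schr\"odinger equation}, Math. Res. Lett. 9 (2002), 659--682.

\bibitem{CET} P.~Constantin, W.~E, E.~S.~Titi,
\emph{Onsager's conjecture on the energy conservation for solutions of Euler's
equation}, Comm. Math. Phys. 165 (1994), 207--209.

\bibitem{DPD} G.~Da Prato, A.~Debussche,
\emph{Two-dimensional Navier--Stokes equations driven by a space-time white
noise}, J. Funct. Anal. 196 (2002), 180--210.

\bibitem{F20} J.~Forlano,
\emph{Almost sure global well posedness for the BBM equation with infinite
$L^2$ initial data}, Discrete Contin. Dyn. Syst. 40 (2020), 267--318.

\bibitem{F26} J.~Forlano,
\emph{Almost sure global well-posedness for the Benjamin-Bona-Mahony equation},
arXiv:2609.36403.

\bibitem{Germano} M.~Germano,
\emph{Differential filters for the large eddy numerical simulation of turbulent
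flows}, Phys. Fluids 29 (1986), 1755--1757.

\bibitem{GKOT} M.~Gubinelli, H.~Koch, T.~Oh, L.~Tolomeo,
\emph{Global dynamics for the two-dimensional stochastic nonlinear wave
equations}, Int. Math. Res. Not. (2022), no.~21, 16954--16999.

\bibitem{LLOT} G.~Li, J.~Li, T.~Oh, N.~Tzvetkov,
\emph{Probabilistic well-posedness of dispersive PDEs beyond variance blowup I:
Benjamin-Bona-Mahony equation}, arXiv:2509.02344.

\bibitem{McKean} H.~P.~McKean,
\emph{Statistical mechanics of nonlinear wave equations (4): cubic
Schr\"odinger}, Comm. Math. Phys. 168 (1995), 479--491.

\bibitem{OT} T.~Oh, N.~Tzvetkov,
\emph{On probabilistic ill-posedness}, arXiv:2607.07628.

\bibitem{Panthee} M.~Panthee,
\emph{On the ill-posedness result for the BBM equation},
Discrete Contin. Dyn. Syst. 30 (2011), 253--259.

\bibitem{Peregrine} D.~H.~Peregrine,
\emph{Calculations of the development of an undular bore},
J. Fluid Mech. 25 (1966), 321--330.

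\bibitem{Roum} D.~Roum\'egoux,
\emph{A symplectic non-squeezing theorem for BBM equation},
Dyn. Partial Differ. Equ. 7 (2010), 289--305.

\bibitem{Tolomeo} L.~Tolomeo,
\emph{Global well posedness of the two-dimensional stochastic nonlinear wave
equation on an unbounded domain}, Ann. Probab. 49 (2021), 1402--1426.

\end{thebibliography}

\end{document}
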